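\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title{The Bollob\'as--Meir Conjecture Holds in Every Dimension $k\ge 16$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a finite set in the unit cube $[0,1]^k$. Bollob\'as and Meir (1992) conjectured that some tour $x_1,\ldots,x_n,x_{n+1}=x_1$ through $X$ satisfies $\sum_{i=1}^n|x_i-x_{i+1}|^k\le 2k^{k/2}$. This is true for $k=2$ and false for $k=3$, and Gordeev recently proved it up to a factor $1+o_k(1)$. We prove the conjecture exactly for every $k\ge16$, and show that in these dimensions only a pair of opposite vertices attains the bound. For $k\ge22$ we also obtain the optimal bound $k^{k/2}$ for Hamiltonian paths and spanning trees. The dimensions $3\le k\le15$ remain open. There we lower the known bound for tours from $2e(k+1)k^{k/2}$ to $2(k+2)k^{k/2}$.
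\end{abstract}

\section{Introduction}

A theorem of Newman~\cite[Problem~57]{New82} says that every finite set in the unit square has a tour whose squared edge lengths add up to at most $4$. We study the corresponding question in $[0,1]^k$.

For a graph $G$ on a finite set $X\subset\RR^k$, let
\[ S_k(G)=\sum_{e\in G}|e|^k, \]
where $|e|$ is the Euclidean length of $e$. Let $S_k^{\mathtt{HC}}(X)$ be the minimum of $S_k(H)$ over all Hamiltonian cycles (tours) $H$ on $X$. A tour on two points is a doubled edge, and a tour on one point is a loop of length $0$. Let $S_k^{\mathtt{HC}}$ be the supremum of $S_k^{\mathtt{HC}}(X)$ over all finite $X\subset[0,1]^k$. Define $S_k^{\mathtt{HP}}$ and $S_k^{\mathtt{ST}}$ in the same way for Hamiltonian paths and spanning trees.

Bollob\'as and Meir~\cite{BM92} proved that
\[ 2k^{k/2}\le S_k^{\mathtt{HC}}\le \tfrac23\cdot 9^k\, k^{k/2}. \]
The lower bound comes from two opposite vertices of the cube, and they conjectured that it is the true value. Balogh, Clemen and Dumitrescu~\cite{BCD24} noticed that an inscribed regular tetrahedron costs more when $k=3$, and amended the statement as follows.

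\begin{conjecture}[\cite{BM92,BCD24}]\label{conj}
$S_3^{\mathtt{HC}}=2^{7/2}$, and $S_k^{\mathtt{HC}}=2k^{k/2}$ for every $k\ge4$.
\end{conjecture}

\paragraph{Background and related work.}
In~\cite{BCD24} the base $9$ in the upper bound was reduced to $3\sqrt5$, and to $2.91+o_k(1)$ for large $k$. That paper also proves the conjectured bound for subsets of $\{0,1\}^k$ with $k\ge29$, determines $S_k^{\mathtt{ST}}$ asymptotically, and conjectures that $S_k^{\mathtt{HP}}=k^{k/2}$ for $k\ge7$. The exponential gap for tours was removed by Gordeev, whose paper also describes the intermediate results.

\begin{theorem}[Gordeev~\cite{Gor26}]
For every $k$ we have $S_k^{\mathtt{HC}}\le 2e(k+1)k^{k/2}$. Moreover, $S_k^{\mathtt{HC}}=(2+o_k(1))k^{k/2}$ and $S_k^{\mathtt{HP}}=(1+o_k(1))k^{k/2}$.
\end{theorem}

As noted in~\cite{Gor26}, this left the exact value of $S_k^{\mathtt{HC}}$ unknown for every $k>2$.

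\paragraph{Our results.}
We prove Conjecture~\ref{conj} in all but thirteen dimensions.

\begin{theorem}\label{thm:cycle}
Let $k\ge16$. Then $S_k^{\mathtt{HC}}=2k^{k/2}$. A finite set $X\subset[0,1]^k$ attains this value only if it consists of two opposite vertices of the cube.
\end{theorem}

In the scaled notation of~\cite{BCD24}, this gives $s_k^{\mathtt{HC}}(n)=2^{1/k}\sqrt k$ for all $k\ge16$ and $n\ge2$. The conjecture on paths follows in a slightly smaller range.

\begin{theorem}\label{thm:path}
Let $k\ge22$. Then $S_k^{\mathtt{HP}}=S_k^{\mathtt{ST}}=k^{k/2}$.
\end{theorem}

We do not settle the dimensions $3\le k\le15$, but the next theorem improves the upper bound in each of them. It is also a step in the proofs of the two theorems above.

\begin{theorem}\label{thm:ball}
Every finite set in a ball of radius $\rho$ in $\RR^k$ has a tour $H$ with $S_k(H)\le 2(k+2)(2\rho)^k$. In particular, $S_k^{\mathtt{HC}}\le2(k+2)k^{k/2}$ for every $k$.
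\end{theorem}

Our construction follows the two-phase plan of~\cite{BCD24,Gor26}. The very short edges are chosen by minimizing a sum of squares, as in~\cite{Gor26}, and the resulting paths are joined by the greedy algorithm of~\cite{BCD24}. We add two ingredients. The first is a form of Blichfeldt's packing argument~\cite{Bli29} that bounds greedy edges of many different lengths at once (Section~\ref{sec:two}). This keeps the threshold on $k$ small. The second is a treatment of the last two edges that leaves no error term (Section~\ref{sec:exact}).

\paragraph{Notation.}
Throughout, $q=k/2$, $t_+=\max\{t,0\}$, and $V_k$ is the volume of the unit ball in $\RR^k$. We normalize squared distances and costs by
\[ \delta(x,y)=\frac{|x-y|^2}{k},\qquad w(G)=\sum_{xy\in G}\delta(x,y)^q=\frac{S_k(G)}{k^{k/2}}, \]
and write $\delta(e)=\delta(x,y)$ for $e=xy$. Thus $\delta\le1$ on the cube, and our goal is a tour with $w\le2$.

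\section{Hamiltonian cycles: an upper bound for every $k$}\label{sec:all}

\subsection{Preparation: Blichfeldt's inequality}

For equal $\alpha_i$, the following lemma is the inequality behind Blichfeldt's bound on sphere packings~\cite{Bli29}.

\begin{lemma}\label{lem:blich}
Let $v_1,\ldots,v_m$ be points of a real Hilbert space and let $\alpha_1,\ldots,\alpha_m>0$. Suppose that $\|v_i-v_j\|^2\ge\alpha_i+\alpha_j$ for all $i\ne j$. Then every point $z$ satisfies
\[ \sum_{i=1}^m\left(1-\frac{\|v_i-z\|^2}{\alpha_i}\right)_+\le1. \]
\end{lemma}
\begin{proof}
After discarding indices, we may assume that all terms are positive and $m\ge1$. With $\Lambda=\sum_i1/\alpha_i$ we have
\begin{align*}
\Lambda\sum_i\frac{\|v_i-z\|^2}{\alpha_i}
&=\sum_{i<j}\frac{\|v_i-v_j\|^2}{\alpha_i\alpha_j}+\Bigl\|\sum_i\frac{v_i-z}{\alpha_i}\Bigr\|^2\\
&\ge\sum_{i<j}\Bigl(\frac1{\alpha_i}+\frac1{\alpha_j}\Bigr)=(m-1)\Lambda.
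\end{align*}
Dividing by $\Lambda$ gives the claim.
\end{proof}

Call a family of directed edges $a_ib_i$ in $\RR^k$, with $a_i\neq b_i$, \emph{2-optimal} if
\begin{equation}\label{eq:2opt}
|a_i-a_j|^2+|b_i-b_j|^2\ge|a_i-b_i|^2+|a_j-b_j|^2\qquad\text{for all }i\ne j.
\end{equation}
Two consecutive edges of a directed tour satisfy~\eqref{eq:2opt} with equality. For two other edges of the tour, replacing $a_ib_i,a_jb_j$ by $a_ia_j,b_ib_j$ produces another tour. Hence the edges of a tour that minimizes $\sum|e|^2$ form a 2-optimal family.

\begin{lemma}\label{lem:2opt}
Let $m_i$ be the midpoint and $2r_i$ the length of the $i$-th edge of a 2-optimal family. Then every $z\in\RR^k$ satisfies
\[ \sum_i\left(1-\frac{|z-m_i|^2}{r_i^2}\right)_+\le2. \]
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:blich} in $\RR^{2k}$ with $v_i=(a_i,b_i)$, $\alpha_i=4r_i^2$ and the point $(z,z)$. Since $\|v_i-(z,z)\|^2=2|z-m_i|^2+2r_i^2$, each term there is half of the corresponding term here.
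\end{proof}

\subsection{Proof of Theorem~\ref{thm:ball}}

We combine Lemma~\ref{lem:2opt} with Gordeev's half-ball argument~\cite[Section~2]{Gor26}. We may assume that the given ball $D$ is centered at the origin and that there are at least two points. Let $H$ be a tour that minimizes $\sum|e|^2$.

Each edge of $H$ satisfies $|m_i|^2+r_i^2=(|a_i|^2+|b_i|^2)/2\le\rho^2$. So $D$ contains every $z$ with $|z-m_i|\le r_i$ and $\langle z-m_i,m_i\rangle\le0$. The $i$-th term in Lemma~\ref{lem:2opt} has integral $2V_kr_i^k/(k+2)$ over $\RR^k$, and therefore at least half of this over $D$. Integrating the lemma over $D$ gives
\[ \sum_i\frac{V_kr_i^k}{k+2}\le2V_k\rho^k, \]
that is, $S_k(H)\le2(k+2)(2\rho)^k$. For the cube, take $\rho=\sqrt k/2$. \qed

\section{Covering the points by two paths}\label{sec:two}

From now on $k\ge16$. Put
\[ \gamma=0.87,\qquad \kappa_k=\frac{k}{16}\,\gamma^{k-16},\qquad\eps=10^{-4}. \]
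The sequence $\kappa_k$ is decreasing and $\kappa_{16}=1$. A path may consist of a single vertex, which then counts as both of its ends. This section proves the following result.

\begin{theorem}\label{thm:two}
Every finite $X\subset[0,1]^k$ with $|X|\ge3$ is the vertex set of two disjoint nonempty paths $P,Q$ with $w(P)+w(Q)\le1.28\,\kappa_k$.
\end{theorem}

\subsection{Preparation: packing at many scales}

The greedy algorithm will give points $x_i$ and numbers $d_i>0$ such that
\begin{equation}\label{eq:min}
\delta(x_i,x_j)\ge\min\{d_i,d_j\}\qquad\text{for all }i\ne j.
\end{equation}
Lemma~\ref{lem:blich} needs a sum instead of a minimum. We make up the difference with the classical embedding $d\mapsto\mathbf 1_{[0,d]}$ of the half-line into $L^2$. For $u>0$ define
\[ \varphi(u)=\Bigl(4-u-\frac{7}{3u}\Bigr)_+. \]

\begin{lemma}\label{lem:scales}
If~\eqref{eq:min} holds, then for all $t>0$ and $z\in\RR^k$,
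\[ \sum_i\left(\varphi(d_i/t)-\frac{2\delta(x_i,z)}{d_i}\right)_+\le1. \]
\end{lemma}
\begin{proof}
In $\RR^k\oplus L^2(0,\infty)$ let $v_i=(\sqrt{2/k}\,x_i,\mathbf 1_{[0,d_i]})$. Then
\[ \|v_i-v_j\|^2=2\delta(x_i,x_j)+|d_i-d_j|\ge d_i+d_j\qquad(i\neq j). \]
Let $h(s)$ equal $1$ on $[0,t]$, $2-s/t$ on $[t,2t]$, and $0$ for $s\ge2t$. For $Z=(\sqrt{2/k}\,z,h)$ we have
\[ d_i-\|v_i-Z\|^2=f(d_i)-2\delta(x_i,z),\qquad\text{where } f(d)=2\int_0^dh(s)\,ds-\frac{4t}3. \]
On $[t,2t]$ the function $f$ equals the concave quadratic $4d-d^2/t-7t/3$. Outside this interval it follows the tangent lines of the quadratic at the two endpoints. Thus $f(d)\ge d\,\varphi(d/t)$ whenever $\varphi(d/t)>0$. Now apply Lemma~\ref{lem:blich} with $\alpha_i=d_i$.
\end{proof}

We will average Lemma~\ref{lem:scales} over $z$ in the cube, slightly enlarged when $t$ is small. Set
\[ c=\frac{2^{16}V_{16}}9=\frac{2^{16}\pi^8}{9!}>1713. \]

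\begin{lemma}\label{lem:mass}
Let $x\in[0,1]^k$ and $a\ge0$, and let $z$ be uniform in $[-a,1+a]^k$. The inequality
\[ \EE\,(y-\delta(x,z))_+\ge\frac{16}{k}\cdot\frac{c\,y^9(3y)^{q-8}}{\psi} \]
holds in each of the following cases:
\begin{itemize}
\item[\rm(a)] $0<y\le a^2\le1/12$ and $\psi=21.2\,(\frac12+a)^{16}$;
\item[\rm(b)] $a=0$, $0<y\le3/16$ and $\psi=1.12$;
\item[\rm(c)] $a=0$, $0<y\le0.2363$ and $\psi=1.44$.
\end{itemize}
\end{lemma}
\begin{proof}
For fixed $u\geq0$, the length of $[\xi-u,\xi+u]\cap[-a,1+a]$ is a concave function of $\xi\in[0,1]$, symmetric about $1/2$. It is therefore smallest at $\xi=0$. Since the coordinates of $z$ are independent, $\delta(0,z)$ stochastically dominates $\delta(x,z)$. So we may assume $x=0$.

Next we reduce to $k=16$. Let $b=\sqrt{3y}\le1$. Then
\[ \PP(|z_\ell|\le b)=\frac{b+\min\{a,b\}}{1+2a}\ge b, \]
because either $a=0$ or $a,b\le1/2$. Given $|z_\ell|\le b$, the mean of $z_\ell^2$ is at most $b^2/3=y$. Write $z'=(z_1,\ldots,z_{16})$. Restrict to the event that $|z_\ell|\le b$ for all $\ell>16$, and apply Jensen's inequality in those coordinates. This gives
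\[ \EE\Bigl(y-\frac{|z|^2}k\Bigr)_+\ge b^{k-16}\cdot\frac{16}k\cdot\EE\Bigl(y-\frac{|z'|^2}{16}\Bigr)_+. \]
As $b^{k-16}=(3y)^{q-8}$, it remains to treat $k=16$.

Let $\eta\in\RR^{16}$ have density proportional to $(1-|\eta|^2)_+$, and let $R=4\sqrt y$. The integral of $(y-|z|^2/16)_+$ over $\RR^{16}$ is $yV_{16}R^{16}/9=2^{16}cy^9$. Hence
\begin{equation}\label{eq:prob}
\EE\Bigl(y-\frac{|z|^2}{16}\Bigr)_+=\frac{cy^9}{(\frac12+a)^{16}}\;\PP\bigl(R\eta\in[-a,1+a]^{16}\bigr).
\end{equation}
Given the absolute values of the coordinates of $\eta$, their signs are independent and uniform. Each coordinate has density $(1-s^2)^{17/2}/\beta$ on $[-1,1]$, where $\beta=\pi\binom{18}{9}2^{-18}=0.58267\ldots$.

In case (a) we have $R\le4a\le1+a$. So $R\eta_\ell\in[-a,1+a]$ whenever $\eta_\ell\ge-1/4$. Let $L$ count the indices $\ell$ with $|\eta_\ell|>1/4$. The probability in~\eqref{eq:prob} is at least $\EE\,2^{-L}\ge2^{-\EE L}$. By Taylor's theorem,
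\[ \int_0^{1/4}(1-s^2)^{17/2}ds\ge\int_0^{1/4}\Bigl(1-\frac{17}2s^2+\frac{255}8s^4-\frac{1105}{16}s^6\Bigr)ds>0.2113. \]
Thus $\PP(|\eta_1|>1/4)<0.275$ and $2^{\EE L}<2^{4.4}<21.2$, which proves (a).

For $a=0$, the union bound shows that~\eqref{eq:prob} is at least $cy^9\bigl(1-16\,\PP(|\eta_1|>1/R)\bigr)$. The last factor is nonincreasing in $y$. For $0<u<1$,
\[ 16\,\PP(|\eta_1|>u)\le\frac{32}{\beta}\int_u^1\frac su\,(1-s^2)^{17/2}ds\le\frac{2.9\,(1-u^2)^{19/2}}{u}. \]
With $u^2=1/(16y)$, the right side is below $0.107$ at $y=3/16$ and below $0.305$ at $y=0.2363$. Since $0.893>1/1.12$ and $0.695>1/1.44$, cases (b) and (c) follow.
\end{proof}

Averaging over $t$ as well gives our main packing estimate.

\begin{lemma}\label{lem:pack}
If finitely many points $x_i\in[0,1]^k$ and numbers $d_i\in[\eps,1/2]$ satisfy~\eqref{eq:min}, then $\sum_id_i^q\le1.11\,\kappa_k$.
\end{lemma}
\begin{proof}
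The function $\varphi$ attains its maximum $p=4-2u_0=0.94494\ldots$ at $u_0=\sqrt{7/3}$. Put
\[ g(u)=(3/2)^{q-8}\varphi(u)^{q+1},\qquad I=\int_0^\infty g(u)\,\frac{du}u. \]

\emph{Step 1: a fixed $t$.}
Let $y_i=d_i\varphi(d_i/t)/2$. Then $y_i\le p/4<0.2363$. Also $y_i\le5t/6$, since the maximum of $4d-d^2/t-7t/3$ is $5t/3$. The $i$-th term in Lemma~\ref{lem:scales} equals $(2/d_i)(y_i-\delta(x_i,z))_+$, and
\[ \frac2{d_i}\,c\,y_i^9(3y_i)^{q-8}=\frac c{256}\,d_i^q\,g(d_i/t). \]
Take expectations using Lemma~\ref{lem:mass}, with $a=\sqrt{5t/6}$ if $t\le1/10$ and $a=0$ otherwise. Since $256/c<0.15$, we obtain
\begin{equation}\label{eq:window}
\sum_id_i^q\,g(d_i/t)\le0.15\cdot\frac k{16}\cdot\Psi(t),
\end{equation}
where
\[ \Psi(t)=\begin{cases}
21.2\,\bigl(\frac12+\sqrt{5t/6}\bigr)^{16},&t\le1/10,\\
1.12,&1/10<t\le9/40,\\
1.44,&t>9/40.
\end{cases} \]

\emph{Step 2: combining different $t$.}
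We have $\varphi(u_0e^v)=(4-2u_0\cosh v)_+$. So $\tilde g(v)=g(u_0e^v)$ is even and log-concave, and consequently $\tilde g(v+v')\tilde g(0)\le \tilde g(v)\tilde g(v')$ for $v,v'\ge0$. Let $t_1=1/(2u_0)=0.32732\ldots$. For $d\in[\eps,1/2]$ and $v=\ln\frac1{2d}\geq0$ we get
\[ \int_{t_1}^\infty g(d/t)\,\frac{dt}t=\int_0^\infty \tilde g(v+v')\,dv'\le\frac{\tilde g(v)}{\tilde g(0)}\cdot\frac I2=\frac{g(d/t_1)}{g(u_0)}\cdot\frac I2. \]
The same integral over all $t>0$ equals $I$, and $g(d/t)=0$ for $t\le\eps/4$. Therefore
\[ 1\le\frac1I\int_{\eps/4}^{t_1}g(d/t)\,\frac{dt}t+\frac{g(d/t_1)}{2g(u_0)}. \]
Put $d=d_i$, multiply by $d_i^q$, and sum over $i$. By~\eqref{eq:window},
\begin{equation}\label{eq:total}
\sum_id_i^q\le0.15\cdot\frac k{16}\left(\frac1I\int_{\eps/4}^{t_1}\Psi(t)\,\frac{dt}t+\frac{1.44}{2g(u_0)}\right).
\end{equation}

\emph{Step 3: the constants.}
For real $m\geq 8$ let $J_m=\int_\RR(p-u_0s^2)_+^m\,ds$. Standard beta integrals give
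\[ J_9=\frac{131072}{230945}\,p^9\sqrt{p/u_0}>0.2681,\qquad\frac{J_9}{J_8}=\frac{18p}{19}, \]
and $\int_\RR s^2(p-u_0s^2)_+^m\,ds=pJ_m/(u_0(2m+3))$. The substitution $s=2\sinh(v/2)$ turns $4-2u_0\cosh v$ into $p-u_0s^2$, and $dv/ds=(1+s^2/4)^{-1/2}\ge1-s^2/8$. As $q+1\ge9$, it follows that
\[ I\ge0.996\,(3/2)^{q-8}J_{q+1}. \]
By H\"older's inequality $J_m$ is log-convex in $m$, so $J_{q+1}\ge J_9(18p/19)^{q-8}$. Since $\frac32\cdot\frac{18p}{19}>1.34>\gamma^{-2}$ and $p^9>0.6$, we conclude that
\[ I\ge0.267\,\gamma^{16-k},\qquad g(u_0)\ge0.6\,\gamma^{16-k}. \]

To integrate $\Psi$ over $[\eps/4,1/10]$, substitute $r=1+2\sqrt{5t/6}$, which lies in $(1,1.58)$. Here $dt/t=2\,dr/(r-1)$ and $r^{16}/(r-1)=1/(r-1)+\sum_{j=0}^{15}r^j$. Thus
\[ \int_{\eps/4}^{1/10}\Psi(t)\,\frac{dt}t\le\frac{42.4}{2^{16}}\Bigl(\frac{\ln4000}2+\sum_{j=1}^{16}\frac{1.58^j}j\Bigr)<\frac{42.4\,(5+300)}{2^{16}}<0.198. \]
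The other two ranges contribute $1.12\ln(9/4)<0.909$ and $1.44\ln(40t_1/9)<0.540$. Now~\eqref{eq:total} yields
\[ \sum_id_i^q\le0.15\Bigl(\frac{1.647}{0.267}+1.2\Bigr)\kappa_k<1.11\,\kappa_k.\qedhere \]
\end{proof}

For squared distances above $1/2$ we use two known facts; see~\cite[Section~3.1]{BCD24} for the first and Rankin~\cite{Ran55} for the second.

\begin{lemma}\label{lem:few}
Let $x_1,\ldots,x_m\in[0,1]^k$.
\begin{itemize}
\item[\rm(i)] $\sum_{i<j}\delta(x_i,x_j)\le\lfloor m^2/4\rfloor$.
\item[\rm(ii)] If $\delta(x_i,x_j)>1/2$ for all $i\ne j$, then $m\le k+1$.
\end{itemize}
\end{lemma}
\begin{proof}
The convex function $\sum_{i<j}(\xi_i-\xi_j)^2$ on $[0,1]^m$ is largest at a $0/1$ vector, where it is at most $\lfloor m^2/4\rfloor$. Averaging over the $k$ coordinates gives (i). In (ii), the vectors from the center of the cube to the $x_i$ have squared length at most $k/4$, so their pairwise inner products are negative. There are at most $k+1$ such vectors in $\RR^k$.
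\end{proof}

\subsection{Building the two paths}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
\emph{First phase.}
Let $H$ be a directed tour on $X$ that minimizes $\sum_{e\in H}\min\{\delta(e),\eps\}$. Let $F$ be the spanning subgraph formed by its edges with $\delta(e)<\eps$. The edges of $F$ are 2-optimal: if two of them violated~\eqref{eq:2opt}, the exchange described there would decrease the minimized sum.

Let $e\in F$ have midpoint $m$ and length $2r$. The axis-parallel cube with center $m$ and side $\sqrt{8\delta(e)/3}$ lies in $K=[-0.01,1.01]^k$, and the mean of $1-|z-m|^2/r^2$ over this small cube is $1/9$. Integrating Lemma~\ref{lem:2opt} over $K$ gives $\sum_{e\in F}(8\delta(e)/3)^q/9\le2\cdot1.02^k$. Hence
\begin{equation}\label{eq:short}
w(F)\le18\cdot0.4^q\le0.012\,\kappa_k.
\end{equation}

Let $N$ be the number of edges of $H$ outside $F$. If $N\le2$, delete two edges of $H$, including those outside $F$, and we are done. So let $N\ge3$. Then $F$ consists of $N$ paths, and any ends $x,y$ of different paths have $\delta(x,y)\ge\eps$. Indeed, otherwise any tour containing $F+xy$ would be better than $H$.

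\emph{Second phase.}
Put $F_N=F$. For $j=N,N-1,\ldots,3$, obtain $F_{j-1}$ from $F_j$ by adding a shortest edge $e_j$ between ends of different paths, and let $d_j=\delta(e_j)$. The forest $F_j$ has $j$ paths. The set of available edges only shrinks, so $\eps\le d_N\le\cdots\le d_3$. Let $P,Q$ be the paths of $F_2$.

Choose an end $x_1$ of $P$ and an end $x_2$ of $Q$. Suppose that $x_1,\ldots,x_{j-1}$ are ends of distinct paths of $F_{j-1}$. They are then also ends of distinct paths of $F_j$, and we let $x_j$ be an end of the remaining path of $F_j$. By the choice of $e_j$,
\begin{equation}\label{eq:nested}
\text{any two of }x_1,\ldots,x_j\text{ satisfy }\delta\ge d_j\qquad(3\le j\le N).
\end{equation}
In particular, Lemma~\ref{lem:pack} applies to $x_3,\ldots,x_N$ and the numbers $\min\{d_j,1/2\}$. It gives
\begin{equation}\label{eq:medium}
\sum_{j=3}^N\min\{d_j,1/2\}^q\le1.11\,\kappa_k.
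\end{equation}

By~\eqref{eq:nested} and Lemma~\ref{lem:few}, we have $d_3\le2/3$, $d_5\le3/5$, $d_7\le4/7$, $d_9\le5/9$ and $d_{k+2}\le1/2$, whenever these terms exist. So the number of $j\ge3$ with $d_j>s$ is at most $\nu(s)$, where $\nu$ takes the values $k-1,6,4,2$ on the four consecutive intervals with endpoints $\frac12,\frac59,\frac47,\frac35,\frac23$. Therefore
\begin{equation}\label{eq:long}
\sum_{j=3}^N(d_j^q-2^{-q})_+\le q\int_{1/2}^{2/3}\nu(s)\,s^{q-1}ds\le0.158\,\kappa_k.
\end{equation}
To check the last inequality, note that for $k=16$ the middle expression equals
\[ 2\bigl((2/3)^8+(3/5)^8+(4/7)^8\bigr)+9\,(5/9)^8-15\cdot2^{-8}=0.1574\ldots. \]
Increasing $k$ by one multiplies $\nu(s)s^{q-1}$ by at most $\max\{\sqrt{2/3},\frac{16}{15}\sqrt{5/9}\}<\gamma$, and the factor $q$ accounts for the factor $k/16$ in $\kappa_k$.

Adding~\eqref{eq:short}, \eqref{eq:medium} and~\eqref{eq:long} gives $w(P)+w(Q)\le1.28\,\kappa_k$.
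\end{proof}

\section{Hamiltonian cycles and paths: the exact bounds}\label{sec:exact}

Let $\theta=0.86$. Call two points \emph{near} if $\delta\le\theta$ and \emph{far} otherwise. We will often use Lemma~\ref{lem:few}(i) for three points of the cube:
\begin{equation}\label{eq:tri}
\delta(x,y)+\delta(y,z)+\delta(z,x)\le2.
\end{equation}

\subsection{Sets with two opposite clusters}

Call $X\subset[0,1]^k$ \emph{split} if there are a partition $X=A\cup B\cup M$ and points $a\in A$, $b\in B$ such that
\begin{itemize}
\item every point of $A$ is far from $b$, and every point of $B$ is far from $a$;
\item $M$ is empty, or consists of one point that is near both $a$ and $b$.
\end{itemize}

\begin{lemma}\label{lem:split}
Let $k\ge16$. Every finite split set $X$ with $|X|\ge3$ has a Hamiltonian path with $w<1$.
\end{lemma}
\begin{proof}
Let $o$ be the center of the cube and let $b^*=2o-b$. Every point $x$ of the cube satisfies
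\[ \delta(x,b)+\delta(x,b^*)=2\delta(x,o)+2\delta(b,o)\le1. \]
Suppose that $\delta(x,b)\ge\tau$ for all $x\in A$, as is the case for $\tau=\theta$. Then $A$ lies in a ball of radius $\sqrt{k(1-\tau)}$. By Theorem~\ref{thm:ball}, $A$ has a tour, and hence a Hamiltonian path with one arbitrarily prescribed end, for which
\begin{equation}\label{eq:cap}
w\le2(k+2)(4-4\tau)^q.
\end{equation}
The same holds for $B$, with $a$ in place of $b$.

Let $\Phi(\tau)=\tau^q+4(k+2)(4-4\tau)^q$. For $k\ge16$,
\begin{equation}\label{eq:Phi}
\Phi(\theta)+(2-2\theta)^q\le0.86^8+72\cdot0.56^8+0.28^8<0.996,
\end{equation}
because each of the three terms decreases with $k$. Since $\Phi$ is convex on $[\theta,1]$ and $\Phi(1)=1$, we have $\Phi(\tau)<1$ for $\theta\le\tau<1$.

Suppose that $M=\{m\}$. Traverse $A$ ending at $a$, visit $m$, and traverse $B$ starting at $b$. The numbers $\delta(a,m)$ and $\delta(m,b)$ are at most $\theta$, and by~\eqref{eq:tri} their sum is at most $2-\theta$. By convexity, the two edges at $m$ contribute at most $\theta^q+(2-2\theta)^q$. Now apply~\eqref{eq:cap} with $\tau=\theta$, and~\eqref{eq:Phi}.

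Suppose that $M=\emptyset$. Let $e$ be a shortest edge between $A$ and $B$, and let $\tau=\max\{\theta,\delta(e)\}$. Each point has $\delta=1$ with at most one other point of the cube. As $|X|\ge3$, this shows that $\tau<1$. The bound~\eqref{eq:cap} holds with this $\tau$ for both $A$ and $B$. Joining the two paths by $e$ gives $w\le\Phi(\tau)<1$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:cycle} and~\ref{thm:path}}

Two opposite vertices give the lower bounds in both theorems, and the upper bounds and the equality case are clear for $|X|\le2$. So let $n=|X|\ge3$. We will find a tour with $w<2$ and, for $k\ge22$, a Hamiltonian path with $w<1$. A Hamiltonian path is a spanning tree, so this suffices.

If $X$ is split, Lemma~\ref{lem:split} provides the path, and closing it adds at most $1$ to $w$. Assume from now on that $X$ is not split.

The graph $G$ of near pairs of $X$ is then 2-connected. Indeed, if $G$ were disconnected, one component and its complement would split $X$. If $G$ were connected with a cut vertex $m$, we could take $M=\{m\}$, a component $A$ of $G-m$, the set $B$ of the remaining vertices, and neighbors $a\in A$, $b\in B$ of $m$.

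Let $P,Q$ be the paths given by Theorem~\ref{thm:two}.

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
We distinguish two cases.

\emph{Case 1: some end of $P$ and some end of $Q$ have $\delta\le0.7$.}
Join them to obtain a Hamiltonian path $x_1\ldots x_n$. We claim that it can be turned into a tour using at most two new edges, both near. The argument is the crossing trick from Ore's theorem~\cite{Ore60}.

The claim is clear if $x_1$ and $x_n$ are near. Otherwise let $A$ be the set of points far from $x_n$, and $B$ the set of points far from $x_1$. Then $x_1\in A$ and $x_n\in B$, and $A\cap B=\emptyset$ by~\eqref{eq:tri}. There is an index $i<n$ with $x_i\notin A$ and $x_{i+1}\notin B$. If there were none, then all vertices after the first vertex outside $A$ would lie in $B$, and $X$ would be split with $a=x_1$ and $b=x_n$. The tour $x_1\ldots x_i\,x_nx_{n-1}\ldots x_{i+1}\,x_1$ proves the claim. In this case, therefore, there is a tour with
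\[ w\le1.28+0.7^8+2\cdot0.86^8<1.94. \]

\emph{Case 2: every end of $P$ and every end of $Q$ have $\delta>0.7$.}
By~\eqref{eq:tri}, the two ends of each path have $\delta<0.6$. Close the paths to directed cycles $C,C'$, named so that $|C|\le|C'|$. This adds at most $2\cdot0.6^q$ to $w$. Write $v^+$ for the successor of $v$ on its cycle; thus $v^+=v$ on a one-vertex cycle.

Since $G$ is 2-connected, there are near pairs $x_1y_1$ and $x_2y_2$ with $x_i\in C$, $y_i\in C'$ and $y_1\ne y_2$, and with $x_1\ne x_2$ unless $|C|=1$. If $x_i^+$ and $y_i^+$ are near for some $i$, replace $x_ix_i^+$ and $y_iy_i^+$ by the near edges $x_iy_i$ and $x_i^+y_i^+$. This gives a tour. So assume that both pairs $x_1^+y_1^+$ and $x_2^+y_2^+$ are far.

If $C$ has a single vertex $x$, then $\delta(y_1^+,y_2^+)<2-2\theta=0.28$ by~\eqref{eq:tri}. Replacing the edges $y_1y_1^+,y_2y_2^+$ of $C'$ by $xy_1$, $xy_2$ and $y_1^+y_2^+$ gives a tour.

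If $|C|\ge2$, delete the four edges $x_ix_i^+$, $y_iy_i^+$ and add $x_1y_1$, $x_2y_2$. This leaves two paths, one with ends $x_1^+,y_1^+$ and one with ends $x_2^+,y_2^+$. Either of the matchings
\[ \{x_1^+x_2^+,\;y_1^+y_2^+\}\qquad\text{and}\qquad\{x_1^+y_2^+,\;y_1^+x_2^+\} \]
completes them to a tour. Any edge of the first matching and any edge of the second form a triangle with one of the two far pairs. By~\eqref{eq:tri}, their $\delta$-values add up to less than $2-\theta=1.14$. Hence in one of the matchings both edges have $\delta\le0.57$, and we use that one.

In every subcase we have added two near edges and at most two further edges with $\delta\le0.57$. The resulting tour has
\[ w\le1.28+2\,(0.6^8+0.86^8+0.57^8)<1.94.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
If an end of $P$ is near an end of $Q$, join them. Otherwise, by~\eqref{eq:tri}, each path can be closed to a cycle by an edge with $\delta<0.28$. Since $G$ is connected, some near edge $xy$ joins the two cycles. Add it, and delete one cycle edge at $x$ and one at $y$. In both cases, for $k\ge22$ we obtain a Hamiltonian path with
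\[ w\le1.28\,\kappa_{22}+0.86^{11}+2\cdot0.28^{11}<0.764+0.191<1.\qedhere \]
\end{proof}

\section{Concluding Remarks}

A tour on an even number of points is the union of two perfect matchings. Theorems~\ref{thm:cycle} and~\ref{thm:ball} therefore sharpen the bounds $(1+o_k(1))k^{k/2}$ and $2(k+1)k^{k/2}$ for matchings from~\cite{Gor26}.

\begin{corollary}
Every set of even size in $[0,1]^k$ has a perfect matching $M$ with $S_k(M)\le(k+2)k^{k/2}$. If $k\ge16$, it has one with $S_k(M)\le k^{k/2}$, and two opposite vertices attain this bound.
\end{corollary}

\paragraph{The remaining dimensions.}
Conjecture~\ref{conj} is still open for $3\le k\le15$. The constants in Section~\ref{sec:two} were chosen so that they can be checked by hand, and we do not claim that $16$ is the limit of the method. The case $k=4$ needs a different argument, however. There the eight vertices of even weight also attain $2k^{k/2}$~\cite{BCD24}, while our proof relies on a gap for all sets that are not split.

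\paragraph{Algorithms.}
The first phase and Theorem~\ref{thm:ball} start from tours that minimize a sum of squares or of truncated squares. We have not bounded the time needed to find a tour as in Theorem~\ref{thm:cycle}.

\end{document}
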